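# Lipschitz stability of optimal transport in every $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a regular Brenier map from $\mu$ to $\nu$ on a convex domain, and let $\hat\pi$ be a quadratic optimal plan between arbitrary measures $\hat\mu,\hat\nu$. We prove that
$$\|y-T(x)\|_{L^p(\hat\pi)}\le K_p\big(W_p(\mu,\hat\mu)+W_p(\nu,\hat\nu)\big)\qquad\text{for every }1<p<\infty .$$
This was known for $p=2$. The estimate fails for $p=1$ and $p=\infty$. On $C^{1,\alpha}$ domains we find the optimal growth $K_p=O(p)$ and the optimal uniform modulus $W_\infty\log(1/W_\infty)$. For a fixed source we also find the optimal $L^1$ modulus $W_1\log(1/W_1)$.

## 1. Introduction

Throughout, $d\ge2$, the transport cost is quadratic, $W_p$ is the $p$-Wasserstein distance, and $p'=p/(p-1)$. We fix a reference problem satisfying the following hypothesis.

**(H)** The set $\Omega\subset\mathbb R^d$ is bounded, open and convex, and $\alpha\in(0,1)$, $\lambda\in(0,1]$. The probability measure $\mu=f\,dx$ on $\Omega$ has $f\in C^{0,\alpha}(\overline\Omega)$ and $f\ge\lambda$. The target is $\nu=T_\#\mu$, where $T=\nabla\phi$, $\phi\in C^{2,\alpha}(\overline\Omega)$ and $\lambda I\le D^2\phi\le\lambda^{-1}I$.

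Hypothesis (H) holds for the Brenier map between positive Hölder densities on the closures of bounded convex domains with $C^{1,1}$ boundary [CLW], and even with $C^{1,\alpha}$ boundary [CT, Theorem 1.2]. It also holds when $\mu=\nu$ is uniform on an arbitrary convex body.

Put $\Omega_*=T(\Omega)$ and $\pi=(\mathrm{id},T)_\#\mu$. Extend $T$ to a Lipschitz map on $\mathbb R^d$ by composing it with the projection onto $\overline\Omega$.

Let $\hat\pi$ be any probability measure on $\mathbb R^d\times\mathbb R^d$ with cyclically monotone support, and call its marginals $\hat\mu,\hat\nu$. When these have second moments, this means that $\hat\pi$ is an optimal plan. Set
$$\mathcal W_p=W_p(\mu,\hat\mu)+W_p(\nu,\hat\nu),\qquad \mathcal E_p=\|y-T(x)\|_{L^p(\hat\pi)}+W_p(\pi,\hat\pi).$$

### Previous results

Caja-Lopez, Delgadino and Kitagawa [CDK, Theorem 1.1] proved $\mathcal E_2\le C\mathcal W_2$ when all four measures have positive Hölder densities on two fixed smooth, uniformly convex domains. For such densities they also bound the maps uniformly, in terms of $L^q$ distances between the densities [CDK, Theorem 1.3].

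The strongest known linear estimate is that of Balakrishnan and Manole [BM], which extends [MBNW]. It gives $\mathcal E_2\le C\mathcal W_2$ with no regularity of $\hat\mu,\hat\nu$, provided $\phi$ is strongly convex and $C^{1,1}$ on a domain containing the supports. It needs no density assumption on $\mu$, but its duality argument is specific to $p=2$.

Without a regular reference map, only Hölder estimates hold for maps. The sharp $L^2$ rates for a fixed source are $W_1^{1/4}$ [M] and $W_2^{1/3}$ [O, LM]. Ford [F] varies both marginals and treats $L^q$ norms, with Hölder exponents that degenerate as $q\to\infty$.

To our knowledge, the estimate $\mathcal E_p\le C\mathcal W_p$ was not known for any $p\neq2$, even when $\mu=\nu$ is uniform on a ball. The case $p=2$ yields only the Hölder exponent $1/2$ at $p=1$ and, through monotonicity, the interior exponent $2/(d+2)$ at $p=\infty$.

### New results

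By *the data* we mean $\Omega,\alpha,\lambda,\|f\|_{C^{0,\alpha}}$ and $\|D^2\phi\|_{C^{0,\alpha}}$. Constants $c,C>0$ depend only on the data, and never on $p$ or $\hat\pi$.

**Theorem 1.** *Assume (H). For every $1<p<\infty$ there is $K_p$, depending only on $p$ and the data, such that every $\hat\pi$ satisfies*
$$\mathcal E_p\le K_p\,\mathcal W_p .$$

**Theorem 2.** *Assume in addition that $\partial\Omega$ is $C^{1,\alpha}$.*

*(a) One can take $K_p=Cp$ for $p\ge2$ and $K_p=C(p-1)^{-2}$ for $p\le2$.*

*(b) $\mathcal E_\infty\le C\,\mathcal W_\infty\log(e+1/\mathcal W_\infty)$.*

*(c) If $\hat\mu=\mu$ and $\hat\nu(\overline\Omega_*)=1$, one can take $K_p=C(p-1)^{-1}$ for $p\le 2$, and $\mathcal E_1\le C\,\mathcal W_1\log(e+1/\mathcal W_1)$.*

**Theorem 3.** *Let $\mu=\nu=\hat\mu$ be uniform on the unit ball. Then necessarily $K_p\ge c\max(p,p')$. Moreover, for each $k\in\mathbb N$ and $p\in\{1,\infty\}$, there are smooth densities $\hat\nu\ne\nu$ on the ball, converging to $\nu$ in $C^k$, whose Brenier maps satisfy*
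$$\|\hat T-T\|_{L^p(\mu)}\ge c_k\,\mathcal W_p\log(e+1/\mathcal W_p).$$

Thus the range of $p$ and both logarithms are optimal, even in the smooth class of [CDK]. We do not know whether $(p-1)^{-2}$ can be improved when both marginals vary.

Here are three immediate consequences.

* In the setting and notation of [CDK, Theorem 1.1],
$$\|\nabla\phi_1-\nabla\phi_0\|_{L^p(\Omega)}+W_p(\pi_0,\pi_1)\le C_p\big(W_p(f_0,f_1)+W_p(g_0,g_1)\big),\qquad 1<p<\infty.$$
Of the second pair we need only a positive lower bound on $f_1$, which is used to pass to Lebesgue measure.
* From the uniform measure $\mu$ on any convex body, the quadratic Brenier map $\hat T$ to any $\hat\nu$ is optimal up to a constant for every power cost: $\|\hat T-\mathrm{id}\|_{L^p(\mu)}\le K_pW_p(\mu,\hat\nu)$ for $1<p<\infty$.
* Suppose $\partial\Omega$ is $C^{1,\alpha}$, and $\mu,\nu$ are discretized by moving mass a distance at most $h\le1/2$. Then every pair $(x,y)$ used by a discrete optimal plan satisfies $|y-T(x)|\le Ch\log(1/h)$.

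### Method

We cannot differentiate along a path of measures as in [CDK], since the perturbed problem has no regularity. Instead we construct a stopping scale $\rho(x)$ that dominates the displacement. A Caccioppoli inequality shows that, at this scale, bounded test functions detect the displacement. We combine these test functions into one solution of the linearized Neumann problem of [CDK], and absorb the nonlinear error.

Linearizing transport above a minimal scale is an idea of Goldman, Huesmann and Otto [GHO]; see [GKT] for other costs. Lipschitz minimal scales come from stochastic homogenization [GNO]. Lemma 6 localizes an estimate of Carlier, Delalande and Mérigot [CDM], see also [F]. Lemma 7 is a variant of the monotonicity bounds in [BJR, GHO].

## 2. Linear tools

Let $R_0=\operatorname{diam}\Omega$ and $\Omega(x,r)=\Omega\cap B(x,r)$. For $x\in\overline\Omega$ and $r\le R_0$, the convex set $\Omega(x,r)$ contains a ball of radius $cr$. Hence $\mu(B(x,r))$ is comparable to $r^d$, and the scaled Poincaré and Sobolev inequalities hold uniformly on these sets. By convexity, for all $r,t>0$,
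$$|\{z\in\Omega(x,r):\operatorname{dist}(z,\partial\Omega)\le t\}|\le Ctr^{d-1}.\tag{1}$$

Let $A=f(D^2\phi)^{-1}$. This matrix is symmetric, uniformly elliptic and Hölder continuous. We use two classical local estimates.

Let $x\in\overline\Omega$, $r\le R_0$ and $z\in H^1(\Omega)$. Suppose $\int_\Omega A\nabla z\cdot\nabla\xi=\int_\Omega h\xi$ for all $\xi\in H^1(\Omega)$ supported in $B(x,2r)$, and put
$$N=r^{-d}\int_{\Omega(x,2r)}|\nabla z|+r\|h\|_{L^\infty(\Omega(x,2r))}.$$
Meyers' estimate, which follows from the Caccioppoli and Sobolev inequalities and Gehring's lemma [G, Chapter 6], gives $q_0>2$ depending only on the data such that
$$\|\nabla z\|_{L^{q_0}(\Omega(x,r))}\le Cr^{d/q_0}N.\tag{2}$$
If $B(x,2r)\subset\Omega$, or if $\partial\Omega$ is $C^{1,\alpha}$, the local form of the Schauder estimate [L, Theorem 5.54] gives
$$\|\nabla z\|_{L^\infty(\Omega(x,r))}+r^\alpha[\nabla z]_{C^{0,\alpha}(\Omega(x,r))}\le CN.\tag{3}$$

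For $F\in L^2(\Omega;\mathbb R^d)$ define $\Pi F=\nabla z$, where
$$\int_\Omega A\nabla z\cdot\nabla\xi=\int_\Omega F\cdot\nabla\xi\qquad\text{for all }\xi\in H^1(\Omega).$$
The operator $\Pi$ is bounded and self-adjoint on $L^2$. Put $M_p=M_{p'}=\max(1,\|\Pi\|_{L^p\to L^p})$.

**Lemma 4.** *For $1<p<\infty$, $M_p$ is bounded in terms of $p$ and the data. If $\partial\Omega$ is $C^{1,\alpha}$, then $M_p\le C\max(p,p')$, and for $x\in\overline\Omega$ and $F$ supported in $B(x,R)$,*
$$\|\Pi F\|_{L^2(\Omega\setminus B(x,2R))}\le CR^{-d/2}\|F\|_{L^1}.\tag{4}$$

*Proof.* For $A=I$ on any bounded convex domain, boundedness on every $L^p$, $1<p<\infty$, is the Helmholtz decomposition theorem of Geng and Shen [GS]. A linear change of variables gives it for constant symmetric coefficients. A Neumann series extends it to coefficients uniformly close to a constant matrix, with bounds uniform over compact sets of such matrices.

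For our $A$, by duality we may take $p>2$. Normalize $z$ to have mean zero. For a smooth cutoff $\chi$,
$$\int A\nabla(\chi z)\cdot\nabla\xi=\int(\chi F+zA\nabla\chi)\cdot\nabla\xi+\int\xi\,(F-A\nabla z)\cdot\nabla\chi .$$
Suppose $z\in W^{1,s}$, where $2\le s<t\le p$ and $1/s-1/t<1/d$. The right side is then a bounded functional on $W^{1,t'}$ that vanishes on constants. If $\chi$ has small support, $A$ is close to a constant there, so $\chi z\in W^{1,t}$ with the corresponding bound. A partition of unity and finitely many such steps, starting from $s=2$, prove the first claim.

Now let $\partial\Omega$ be $C^{1,\alpha}$. We may assume $R\le R_0$. If $\tilde F$ vanishes in $B(x,2R)$, then (3) applies to $\Pi\tilde F$ with $N\le CR^{-d/2}\|\tilde F\|_{L^2}$. The identity $\int\Pi F\cdot\tilde F=\int F\cdot\Pi\tilde F$ gives (4).

If moreover $F$ has mean zero and is supported in $B(x,r)$, $r\le R$, the Hölder part of (3) improves (4) by a factor $(r/R)^\alpha$. Summing over dyadic annuli gives
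$$\|\Pi F\|_{L^1(\Omega\setminus B(x,2r))}\le C\|F\|_{L^1}.$$
By the Calderón–Zygmund decomposition on the doubling space $\Omega$ [CW], $\Pi$ is of weak type $(1,1)$. Interpolation and duality give $M_p\le C\max(p,p')$. ∎

Next let $U=\Omega(x,r)$, $z\in C^1(U)\cap W^{1,1}(U)$, $y_1,y_2\in U$ and $t=|y_1-y_2|$. Apply [GT, Lemma 7.16] on the convex set $U\cap B(y_1,2t)$, whose volume is at least $ct^d$. This gives
$$|z(y_1)-z(y_2)|\le C\sum_{i=1}^2\int_{U\cap B(y_i,3t)}\frac{|\nabla z(w)|}{|w-y_i|^{d-1}}\,dw\le Ct\big(\mathcal M(y_1)+\mathcal M(y_2)\big),\tag{5}$$
where $\mathcal M$ is the Hardy–Littlewood maximal function of $|\nabla z|1_U$.

For random variables we write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, and $\mathbb E[\Theta;\mathcal A]=\mathbb E[\Theta1_{\mathcal A}]$.

**Lemma 5.** *If $X,X'$ have law $\mu$, $\mathcal A$ is an event and $z\in C^1(\Omega)\cap W^{1,p'}(\Omega)$, then*
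$$\mathbb E\big[|z(X')-z(X)|;\mathcal A\big]\le C\,\|(X'-X)1_{\mathcal A}\|_p\,\|\nabla z\|_{L^{p'}} .$$

*Proof.* Put $\ell=3|X'-X|1_{\mathcal A}$ and $k=|\nabla z|1_\Omega$. By the first inequality in (5), polar coordinates and symmetry, it suffices to bound $\mathbb E\int_0^\ell k(X+t\omega)\,dt$ for each unit vector $\omega$.

This quantity equals $\int k\Phi$, where $\Phi=\int_0^\infty\theta_t\,dt$ and $\theta_t$ is the density of the measure $\mathbb P(X+t\omega\in\cdot\,,\ \ell>t)$. We have $0\le\theta_t\le b:=\max f$. Differentiating $(\int_0^t\theta_s\,ds)^p$ in $t$ therefore gives
$$\Phi^p\le b^{p-1}\int_0^\infty pt^{p-1}\theta_t\,dt .$$
Hence $\int\Phi^p\le b^{p-1}\mathbb E\ell^p$, and Hölder's inequality concludes. ∎

## 3. A coupling and a potential

Fix $1<p<\infty$ with $\mathcal W_p<\infty$. By gluing, choose random vectors with $(\hat X,\hat Y)\sim\hat\pi$, $X\sim\mu$ and $Y\sim\nu$, such that $(X,\hat X)$ and $(Y,\hat Y)$ are optimal for $W_p$. For $\tau\in(0,1)$ put
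$$X'=T^{-1}(Y),\qquad V=X'-X,\qquad\delta=|X-\hat X|+|Y-\hat Y|+\tau .$$
Here $T^{-1}:\overline\Omega_*\to\overline\Omega$. Both $X$ and $X'$ have law $\mu$.

Since $T$ is Lipschitz, $\mathcal E_p\le C(\|V\|_p+\|\delta\|_p)$. It therefore suffices to bound $\|V\|_p$ by a multiple of $\|\delta\|_p$, uniformly in $\tau$, and let $\tau\to0$. The proof of this bound does not use the optimality of the two auxiliary couplings.

We use a small parameter $\varepsilon>0$, fixed in Sections 6 and 7. The constants $c,C$ do not depend on $\varepsilon$ or $\tau$, while $c_\varepsilon,C_\varepsilon$ may depend on $\varepsilon$. Since $|V|\le R_0$, we may assume
$$\mathbb E\delta\le c_\varepsilon\tag{6}$$
for a suitably small $c_\varepsilon$. Otherwise $\|V\|_p\le C_\varepsilon\|\delta\|_p$ already holds.

The map $T$ is bi-Lipschitz on $\overline\Omega$, and
$$\operatorname{dist}(Y,\partial\Omega_*)\ge\lambda\operatorname{dist}(X',\partial\Omega).\tag{7}$$
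So (6) implies $\mathbb P(\hat Y\in\overline\Omega_*)>0$.

By Rockafellar's theorem, $\hat Y\in\partial\hat\phi(\hat X)$ almost surely for a proper lower semicontinuous convex function $\hat\phi$. Define
$$\psi(x)=\max_{y\in\overline\Omega_*}\big(x\cdot y-\hat\phi^*(y)\big).$$
This is a finite convex function on $\mathbb R^d$, and each maximizer is a subgradient. Hence $\nabla\psi\in\overline\Omega_*$ almost everywhere, and
$$\hat Y\in\partial\psi(\hat X)\quad\text{almost surely on }\{\hat Y\in\overline\Omega_*\}.\tag{8}$$

Put $u=\psi-\phi$ on $\Omega$ and $Z=\nabla\psi(X)-Y$. Then $|\nabla u|\le C$ and
$$\nabla u(X)=T(X')-T(X)+Z.\tag{9}$$
Convexity gives $\psi(X')-\psi(X)\ge(Y+Z)\cdot V$ and $\phi(X')-\phi(X)\le Y\cdot V-\frac\lambda2|V|^2$. Therefore
$$u(X')-u(X)\ge\tfrac\lambda2|V|^2-|Z||V|.\tag{10}$$

**Lemma 6.** *Let $x\in\overline\Omega$, $r\le R_0$ and $B=B(x,r)$. Suppose $|\nabla u|\le Cr$ a.e. in $\Omega(x,2r)$, and $|V|\le C(r+\delta)$ a.s. on $\{X\in B\}$. Then for $1\le q\le p$ and $0<s\le1$,*
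$$r^{-d}\,\mathbb E[|Z|;X\in B]\le C\big(sr+s^{-1/q}\bar\delta\big),\qquad\text{where }\ \bar\delta^{\,q}=r^{-d}\,\mathbb E[\delta^q;X\in B].$$

*Proof.* Work on $\{X\in B\}$, where $|Z|\le C(r+\delta)$ by (9). Put $\sigma=s^{-1/q}\bar\delta$. The event $\delta>\sigma$ has probability at most $sr^d$, so it contributes at most $Cr^d(sr+\bar\delta)$ to the expectation. It remains to show that the event $\delta\le\sigma$ contributes at most $Cr^d\sigma$.

This is clear if $\sigma\ge r/2$, so let $\sigma<r/2$. Then $|Z|\le Cr$ and $X'\in B(x,Cr)$. By (1), the part where $X$ or $X'$ is within $2\sigma/\lambda$ of $\partial\Omega$ contributes at most $Cr^d\sigma$.

On the remaining part, (7) and (8) give $\hat Y\in\partial\psi(\hat X)$, and so
$$|Z|\le\sigma+\operatorname{diam}\partial\psi\big(\overline B(X,\sigma)\big)\le\sigma+C\sigma^{1-d}\,\Delta\psi\big(B(X,2\sigma)\big).$$
To check the last inequality, let $\eta\in\partial\psi(z)$ with $|z-X|\le\sigma$, and let $b\in\mathbb R^d$. Integrate the inequality $(\eta-b)\cdot(w-z)\le(\nabla\psi(w)-b)\cdot(w-z)$ over the half of $B(z,\sigma)$ where its left side is positive. This gives
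$$|\eta-b|\le C\sigma^{-d}\int_{B(X,2\sigma)}|\nabla\psi-b|.$$
Now use the Poincaré inequality in $BV$ and the inequality of measures $|D^2\psi|\le C\Delta\psi$.

On this part $B(X,2\sigma)\subset\Omega(x,2r)$. By Fubini's theorem its contribution is at most $C\sigma r^d+C\sigma\,\Delta\psi(\Omega(x,2r))$. Finally, $|\nabla\psi-T(x)|\le Cr$ on the convex set $\Omega(x,2r)$, so the divergence theorem gives $\Delta\psi(\Omega(x,2r))\le Cr^d$. ∎

The hypotheses of Lemma 6 hold trivially for $r=R_0$. With $q=1$ and $s=(\mathbb E\delta)^{1/2}$, it gives $\mathbb E|Z|\le C(\mathbb E\delta)^{1/2}$. The left side of (10) has mean zero, so
$$\mathbb E|V|^2\le C(\mathbb E\delta)^{1/2}.\tag{11}$$

## 4. The stopping scale

For $x\in\overline\Omega$ and $r>0$ define
$$e(x,r)=r^{-d-2}\,\mathbb E\big[\min(|V|,r)^2;X\in B(x,r)\big],$$
$$m(x,r)=r^{-d-1}\,\mathbb E\big[\delta\,\big(1_{B(x,r)}(X)+1_{B(x,r)}(X')\big)\big].$$
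Call $B(x,r)$ *bad* if $e(x,r)\ge\varepsilon^2$ or $m(x,r)\ge\varepsilon^8$.

By (6) and (11), every bad ball has radius at most $R_0/100$. Since $\delta\ge\tau$, every ball centered in $\overline\Omega$ with radius $r_{\min}=c\tau$ is bad.

Apply Vitali's lemma to the bad balls of radius at least $r_{\min}$. We obtain finitely many disjoint bad balls $B_j=B(x_j,r_j)$ such that each bad ball $B(x,r)$ with $r\ge r_{\min}$ meets some $B_j$ with $r_j\ge r/2$. Define the $\frac1{100}$-Lipschitz function
$$\rho(x)=\max_j\Big(r_j-\frac{|x-x_j|}{100}\Big).$$
If $\rho(x_j)>r_j$, the $j$th term never attains the maximum. We discard such indices, which leaves $\rho$ unchanged. Thus $\rho(x_j)=r_j$ for all remaining $j$.

Each bad ball $B(x,r)$ with $r\ge r_{\min}$ satisfies $\rho(x)\ge r/3$, because $|x-x_j|\le3r_j$ for the ball that Vitali's lemma assigns to it. In particular $\rho\ge r_{\min}/3$ on $\overline\Omega$, and $B(x,4r)$ is not bad when $r\ge\rho(x)$. Consequently
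$$e(x,r)\le C\varepsilon^2,\qquad m(x,r)\le C\varepsilon^8\qquad(x\in\overline\Omega,\ r\ge\rho(x)).\tag{12}$$

The quantity we shall estimate is the finite sum
$$S=\sum_jr_j^{d+p}.$$
Since $\rho^p\le\sum_jr_j^p1_{B(x_j,100r_j)}$ on $\Omega$,
$$\int_\Omega\rho^p\le CS.\tag{13}$$

Let $G$ be the event $\{|V|\le\rho(X)\}$.

**Lemma 7.** *If $\varepsilon\le c$, then $|\nabla u|\le\rho/\lambda$ a.e. in $\Omega$, and $|V|\le C\delta$ a.s. on $G^c$.*

*Proof.* Let $x,x'\in\overline\Omega$ with $r:=|x-x'|>\rho(x)$, and let $z$ be their midpoint. For $\kappa\in(0,\frac12)$, the set $\Omega(z,\kappa r)\subset B(x,r)$ contains a ball $B(z_1,3c\kappa r)$.

The event $X\in B(z_1,c\kappa r)$ has probability at least $c_\kappa r^d$. By (12), the part of it where $|V|\ge c\kappa r$ or $\delta\ge\lambda c\kappa r$ has probability at most $C_\kappa\varepsilon^2r^d$. If $\varepsilon$ is small in terms of $\kappa$, the rest has positive probability. By (7) and (8), it provides a point $(\hat x,\hat y)$ in the graphs of both $\partial\hat\phi$ and $\partial\psi$ such that
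$$|\hat x-z|+|\hat y-T(z)|\le C\kappa r .$$

Suppose a point $(\xi,\eta)$ of either graph satisfies $|\xi-x|+|\eta-T(x')|\le\kappa r$. Since $x-z=-(x'-z)$, monotonicity gives
$$0\le(\xi-\hat x)\cdot(\eta-\hat y)\le-(x'-z)\cdot\big(T(x')-T(z)\big)+C\kappa r^2\le\big(C\kappa-\tfrac\lambda4\big)r^2 .$$
Fix $\kappa$ so that the right side is negative. Then no such $(\xi,\eta)$ exists.

Taking $x'=T^{-1}(\nabla\psi(x))$ and $(\xi,\eta)=(x,\nabla\psi(x))$ shows that $|x-x'|\le\rho(x)$, which is the first claim. Taking $(x,x',\xi,\eta)=(X,X',\hat X,\hat Y)$ shows that $\delta>\kappa|V|$ on $G^c$. ∎

From Lemma 7 and (9),
$$|Z|\le C\rho(X)\ \text{ on }G,\qquad|V|+|\nabla u(X)|\le C\delta\ \text{ on }G^c.\tag{14}$$
Lemma 6 now applies whenever $\rho(x)\le r\le R_0$. With $q=1$, $s=\varepsilon^4$ and (12), it gives
$$\mathbb E[|Z|;X\in B(x,r)]\le C\varepsilon^4r^{d+1}\qquad(\rho(x)\le r\le R_0).\tag{15}$$
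By (13) and (14),
$$\|V\|_p\le CS^{1/p}+C\|\delta\|_p.\tag{16}$$

Let $J=\{j:e(x_j,r_j)\ge\varepsilon^2\}$, and put $N_j=1_{B_j}(X)+1_{B_j}(X')$. For $j\notin J$, Hölder's inequality gives
$$\varepsilon^8r_j^{d+1}\le\mathbb E[\delta N_j]\le C\,\mathbb E[\delta^pN_j]^{1/p}\,r_j^{d/p'}.$$
Since $\sum_jN_j\le2$, we get $\big(\sum_{j\notin J}r_j^{d+p}\big)^{1/p}\le C\varepsilon^{-8}\|\delta\|_p$. If these indices carry at least half of $S$, then $S^{1/p}\le C_\varepsilon\|\delta\|_p$ and we are done. So from now on we assume
$$\sum_{j\in J}r_j^{d+p}\ge S/2.\tag{17}$$

## 5. The dual test function

**Lemma 8.** *Let $\varepsilon\le c$ and $j\in J$. There is a mean-zero function $h_j$, vanishing outside $U_j=\Omega(x_j,4r_j)$, such that*
$$|h_j|\le2/r_j,\qquad\int h_ju\ge c\,\varepsilon r_j^{d+1}.$$

*Proof.* Write $x,r,U$ for $x_j,r_j,U_j$, and let $w$ be $u$ minus its average over $U$. By Lemma 7, $|\nabla w|\le Cr$ and $|w|\le Cr^2$ in $U$.

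Take a $2/r$-Lipschitz cutoff $\chi$ with $1_{B(x,r)}\le\chi\le1_{B(x,2r)}$. Then $\chi w$ is $Cr$-Lipschitz on $\Omega$. The random variable
$$(\chi w)(X')-(\chi w)(X)=\chi(X)\big(u(X')-u(X)\big)+w(X')\big(\chi(X')-\chi(X)\big)$$
has mean zero. It vanishes outside the event $\mathcal A$ that $X$ or $X'$ lies in $B(x,2r)$.

By (14) and (12), the contribution of $\mathcal A\setminus G$ to its mean is at most $C\varepsilon^8r^{d+2}$ in absolute value. On $\mathcal A\cap G$ we have $|V|\le\rho(X)\le r+(2r+|V|)/100$. Hence $|V|<2r$ and $X,X'\in U$ there. Using (10), (15), the Cauchy–Schwarz inequality and (12), we obtain
$$\begin{aligned}\tfrac\lambda2\,\mathbb E[\chi(X)|V|^2;G]&\le C\varepsilon^4r^{d+2}+\tfrac2r\,\mathbb E\big[|w(X')||V|;\mathcal A\cap G\big]\\&\le C\varepsilon^4r^{d+2}+C\varepsilon r^{d/2}\|w\|_{L^2(U)} .\end{aligned}$$

On $G^c$ we have $\min(|V|,r)^2\le Cr\delta$. Since $j\in J$, it follows that $\mathbb E[\chi(X)|V|^2;G]\ge(\varepsilon^2-C\varepsilon^8)r^{d+2}$. Therefore
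$$r^{-d/2}\|w\|_{L^2(U)}\ge c\,\varepsilon r^2.\tag{18}$$

On $\{X\in U\}$, (9) and the bound $|\nabla u|\le Cr$ give
$$|\nabla u(X)|^2\le C\min(|V|,r)^2+Cr|Z|.$$
By (12) and (15), $\int_U|\nabla u|^2\le C\varepsilon^2r^{d+2}$. The Sobolev–Poincaré inequality with $q=2d/(d-1)>2$ then gives $r^{-d/q}\|w\|_{L^q(U)}\le C\varepsilon r^2$. Interpolating $L^2$ between $L^1$ and $L^q$ and using (18), we find
$$\int_U|w|\ge c\,\varepsilon r^{d+2}.$$
Take $h_j=r^{-1}(\operatorname{sgn}w-b)1_U$, where $b$ is the average of $\operatorname{sgn}w$ over $U$. ∎

By Poincaré's inequality, $|\int h_j\xi|\le C\int_{U_j}|\nabla\xi|$. The Hahn–Banach theorem gives a field $F_j$ with $|F_j|\le C1_{U_j}$ and $\int h_j\xi=\int F_j\cdot\nabla\xi$ for all $\xi\in H^1(\Omega)$. Define
$$\nabla\zeta_j=\Pi F_j,\qquad\zeta=\sum_{j\in J}r_j^{p-1}\zeta_j,\qquad h=\sum_{j\in J}r_j^{p-1}h_j,\qquad g=\sum_{j\in J}r_j^{p-1}1_{B(x_j,20r_j)}.$$
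Then $\int A\nabla\zeta\cdot\nabla\xi=\int h\xi$ for all $\xi\in H^1(\Omega)$, and $\zeta\in C^1(\Omega)$ by (3).

On $B(x_j,20r_j)$ we have $|\rho-r_j|\le r_j/5$. As the $B_j$ are disjoint, the balls $B(x_j,20r_j)$ have bounded overlap. Since $(p-1)p'=p$, we get
$$\|g\|_{L^{p'}}\le CS^{1/p'},\qquad\|\nabla\zeta\|_{L^{p'}}\le CM_pS^{1/p'}.\tag{19}$$

Now use Lemma 8, (17), and the identity $\mathbb E\zeta(X')=\mathbb E\zeta(X)$:
$$c\,\varepsilon S\le\int hu=\mathbb E\Big[(D^2\phi(X))^{-1}\nabla u(X)\cdot\nabla\zeta(X)-\zeta(X')+\zeta(X)\Big].$$
By (14), Lemma 5 and (19), the event $G^c$ contributes at most $CM_p\|\delta\|_pS^{1/p'}$. On $G$ we use (9) in the form
$$(D^2\phi(X))^{-1}\nabla u(X)=V+O\big(|V|^{1+\alpha}+|Z|\big).$$
We arrive at the main inequality
$$c\,\varepsilon S\le\mathbb E\Theta_1+\mathbb E\Theta_2+M_p\|\delta\|_pS^{1/p'},\tag{20}$$
where
$$\Theta_1=1_G|Z||\nabla\zeta(X)|,$$
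$$\Theta_2=1_G\Big(|V|^{1+\alpha}|\nabla\zeta(X)|+|\zeta(X')-\zeta(X)-\nabla\zeta(X)\cdot V|\Big).$$

We estimate these terms locally. For a random variable $\Theta\ge0$ and $x\in\Omega$, put
$$\langle\Theta\rangle_x=\rho(x)^{-d}\,\mathbb E\big[\Theta;X\in B(x,\rho(x))\big],\qquad H(x)=\rho(x)^{-d}\int_{\Omega(x,8\rho(x))}|\nabla\zeta|+g(x).$$
The values of $\rho$ on $B(x,8\rho(x))$ are comparable. By Fubini's theorem,
$$c\,\mathbb E\Theta\le\int_\Omega\langle\Theta\rangle_x\,dx\le C\,\mathbb E\Theta.\tag{21}$$
For the same reason, the averaging operator in $H$ is bounded on $L^1$ and on $L^\infty$. So (19) gives
$$\|H\|_{L^{p'}(\Omega)}\le CM_pS^{1/p'}.\tag{22}$$

If $U_j$ meets $B(x,8\rho(x))$, then $|x-x_j|\le14r_j$ and $\rho(x)\le2r_j$. Hence $\rho(x)|h|\le Cg(x)$ on $B(x,8\rho(x))$. For $z=\zeta$ and radius $4\rho(x)$, the quantity $N$ in (2) and (3) is therefore at most $CH(x)$.

Finally, on $G\cap\{X\in B(x,\rho(x))\}$ we have $|V|\le2\rho(x)$ and $X'\in\Omega(x,4\rho(x))$. By (12), (14) and (15),
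$$\langle|V|^21_G\rangle_x\le C\varepsilon^2\rho(x)^2,\qquad\langle|Z|^21_G\rangle_x\le C\varepsilon^4\rho(x)^2.\tag{23}$$

## 6. Proof of Theorem 1

Fix $x\in\Omega$ and write $r=\rho(x)$, $H=H(x)$. By (23), (2) and the Cauchy–Schwarz inequality,
$$\langle\Theta_1\rangle_x\le C\varepsilon^2rH .$$

To estimate $\Theta_2$, work on $\{X\in B(x,r)\}$. For $\kappa\in(0,1)$ let
$$G_\kappa=G\cap\{|V|<\kappa r,\ \operatorname{dist}(X,\partial\Omega)>2\kappa r\}.$$
On $G_\kappa$, the interior estimate (3) in $B(X,2\kappa r)$ gives $\Theta_2\le C\kappa^{-d-1}r^{-\alpha}|V|^{1+\alpha}H$. By (23),
$$\langle\Theta_21_{G_\kappa}\rangle_x\le C\kappa^{-d-1}\varepsilon^{1+\alpha}rH .$$

By (1) and (23), $\langle1_{G\setminus G_\kappa}\rangle_x\le C(\kappa+\varepsilon^2/\kappa^2)$. On $G\setminus G_\kappa$ we use (5) with $U=\Omega(x,4r)$, which gives
$$\Theta_2\le C|V|\big(\mathcal M(X)+\mathcal M(X')\big).$$
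By (2) and the maximal theorem, $\|\mathcal M\|_{L^{q_0}}\le Cr^{d/q_0}H$. Hölder's inequality with three factors yields
$$\langle\Theta_21_{G\setminus G_\kappa}\rangle_x\le C\varepsilon rH\,\big(\kappa+\varepsilon^2/\kappa^2\big)^{\frac12-\frac1{q_0}} .$$

Choose $\kappa=\varepsilon^{\alpha/(2d+2)}$. Then $\langle\Theta_1+\Theta_2\rangle_x\le C\varepsilon^{1+\beta}\rho(x)H(x)$ for some $\beta>0$ depending only on the data. Integrate in $x$ and use (21), (13) and (22). Inequality (20) becomes
$$c\,\varepsilon S\le C\varepsilon^{1+\beta}M_pS+M_p\|\delta\|_pS^{1/p'} .$$
Fix $\varepsilon$, depending on $p$ and the data, so that the first term on the right is at most half of the left side. Since $S$ is finite, $S^{1/p}\le C_\varepsilon M_p\|\delta\|_p$. With (16), this proves Theorem 1. ∎

## 7. Proof of Theorem 2

Now $\partial\Omega$ is $C^{1,\alpha}$. The aim is to choose $\varepsilon$ independently of $p$.

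**The term $\Theta_2$.** Put $d_j(x)=r_j+|x-x_j|$. We claim that for $x\in\Omega$,
$$\|\nabla\zeta_j\|_{C^{0,\alpha}(\Omega(x,4\rho(x)))}\le Cr_j^d\,d_j(x)^{-d-\alpha}.\tag{24}$$

If $|x-x_j|\le40r_j$, apply (3) with radius $8r_j\ge4\rho(x)$. Here $N\le C$, because $\|\nabla\zeta_j\|_{L^2}\le Cr_j^{d/2}$ and $|h_j|\le2/r_j$.

Otherwise apply (3) with radius $R=|x-x_j|/4\ge\max(4\rho(x),4r_j)$. The ball $B(x,2R)$ is disjoint from $B(x_j,2R)$, so (4) gives $N\le Cr_j^dR^{-d}$. Since $d_j\le2R_0$, both cases give (24).

By (21), (23) and (24),
$$\mathbb E\Theta_2\le C\varepsilon^{1+\alpha}\sum_j\int_\Omega\frac{\rho(x)^{1+\alpha}\,r_j^{p-1}\,r_j^d}{d_j(x)^{d+\alpha}}\,dx .$$
We use $\rho^{1+\alpha}r_j^{p-1}\le r_j^{p+\alpha}+\rho^{p+\alpha}$. Since $\int d_j^{-d-\alpha}\le Cr_j^{-\alpha}$, the first part of the sum is at most $CS$.

For the second part, note that $\rho(x)+|z-x|\le2d_j(x)$ for $z\in B_j$. The $B_j$ are disjoint, so
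$$\sum_j\frac{r_j^d}{d_j(x)^{d+\alpha}}\le C\int_{\mathbb R^d}\frac{dz}{(\rho(x)+|z-x|)^{d+\alpha}}\le C\rho(x)^{-\alpha}.$$
By (13), the second part is also at most $CS$. Thus
$$\mathbb E\Theta_2\le C\varepsilon^{1+\alpha}S,$$
with no factor $M_p$.

Fix $\varepsilon$, depending only on the data, so that this term can be absorbed in (20). From now on constants may depend on this $\varepsilon$, and we have
$$cS\le\mathbb E\Theta_1+M_p\|\delta\|_pS^{1/p'}.\tag{25}$$

**Part (a).** By (3), $|\nabla\zeta|\le CH(x)$ on $\Omega(x,\rho(x))$. Lemma 6 with $q=p$ gives, for $0<s\le1$,
$$\langle\Theta_1\rangle_x\le C\big(s\rho(x)+s^{-1/p}\langle\delta^p\rangle_x^{1/p}\big)H(x).$$
By (21), (13) and (22),
$$\mathbb E\Theta_1\le CM_p\big(sS+s^{-1/p}\|\delta\|_pS^{1/p'}\big).$$
Choose $s$ to be a small constant times $1/M_p$, and absorb the first term in (25). We get
$$S^{1/p}\le CM_p^{1+1/p}\|\delta\|_p.\tag{26}$$
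This bound also holds when (17) fails. By Lemma 4, $M_p^{1+1/p}$ is at most $Cp$ for $p\ge2$ and at most $C(p-1)^{-2}$ for $p\le2$. Now (16) proves (a).

**Part (b).** Choose the two auxiliary couplings to be optimal for $W_\infty$, and put $t=\|\delta\|_\infty\le\mathcal W_\infty+\tau$. It suffices to prove $\|V\|_\infty\le Ct\log(e+1/t)$. Since $|V|\le R_0$, we may assume $t$ is so small that (6) holds and $p:=\log(1/t)\ge2$.

Let $\rho_*=\max_{\overline\Omega}\rho$. As $\rho$ is Lipschitz, $\rho\ge\rho_*/2$ on a subset of $\Omega$ of volume at least $c\rho_*^d$. By (13) and (26),
$$\rho_*^{1+d/p}\le Cpt .$$
Either $\rho_*\le t$, or $\rho_*^{d/p}\ge t^{d/p}=e^{-d}$. In both cases $\rho_*\le Cpt$. By (14), $|V|\le\rho_*+Ct$, which proves (b).

**Part (c).** Here $\hat X=X$ and $\hat Y\in\overline\Omega_*$. By (8), $\hat Y=\nabla\psi(X)$ almost surely, so $|Z|\le\delta$. Then (19) and (25) give $S^{1/p}\le CM_p\|\delta\|_p$, which is the first claim.

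Put $t=\mathcal W_1$. We may assume $0<t\le e^{-2}$. Both targets are supported in $\overline\Omega_*$, so $\mathcal W_p\le Ct^{1/p}$. With $p'=\log(1/t)$,
$$\mathcal E_1\le\mathcal E_p\le Cp'\,t^{1-1/p'}\le Ct\log(1/t).\qquad∎$$

## 8. Proof of Theorem 3

Let $\Omega=B(0,1)$ and $T=\mathrm{id}$. We construct gradient fields that are much closer to a divergence-free field than to zero.

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $B(0,\frac12)$. For small $s>0$ put $n(x)=(|x|^2+s^2)^{1/2}$ and $L=\log(1/s)$. Given a smooth vector field $b$ and a constant $\gamma$, set
$$v=\chi b_1,\qquad Q=\gamma\big(\partial_1(\chi b)-e_1\operatorname{div}(\chi b)\big).$$
The field $Q$ is compactly supported and divergence free. Below, $O(1)$ is uniform in $x$ and $s$.

*Large exponents.* Take $b=x\log n$ and $\gamma=1/(1-d)$. Then $b=O(1)$ and $Db=(\log n)I+O(1)$. Both $\nabla v$ and $Q$ equal $\chi(\log n)e_1+O(1)$. In particular $|\nabla v|\ge L/2$ on $B(0,s)$. Since $s^{d/L}=e^{-d}$, for $p=L$ and for $p=\infty$ we have
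$$\|\nabla v-Q\|_{L^p(\mu)}\le C,\qquad\|\nabla v\|_{L^p(\mu)}\ge cL.\tag{27}$$

*Small exponents.* Take $b=xn^{-d}$ and $\gamma=1$. The matrix $Db$ is symmetric, so
$$\nabla v-Q=\chi(\operatorname{div}b)e_1+O(1),\qquad\operatorname{div}b=d\,s^2n^{-d-2}.$$
The $L^p$ norm of this field is at most $Cs^{-d/p'}$. On $\{s<|x|<\frac12\}$ we have $|\partial_2v|=d|x_1x_2|n^{-d-2}$, whose integral is at least $cL$. Hence (27) holds for $p=1$ and for $p'=L$.

In either case, each derivative of $v$ and $Q$ is bounded by a power of $1/s$. Put $t=s^{N}$ with $N=N(d,k)$ large, and let
$$\hat T=\mathrm{id}+t\nabla v,\qquad\hat\nu=\hat T_\#\mu .$$
For small $s$, the map $\hat T$ is a diffeomorphism of $\overline\Omega$ and the gradient of a uniformly convex function. It is therefore the Brenier map from $\mu$ to $\hat\nu$. Also $\hat\nu\to\nu$ in $C^k$ as $s\to0$.

The flow $\Phi_t$ of $Q$ preserves $\mu$, and for $N$ large
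$$\|\Phi_t-\mathrm{id}-tQ\|_\infty\le t^2\|DQ\|_\infty\|Q\|_\infty\le t .$$
For the exponents in (27), it follows that
$$\mathcal W_p\le\|\hat T-\Phi_t\|_{L^p(\mu)}\le Ct,\qquad\|\hat T-T\|_{L^p(\mu)}\ge ctL=\frac cN\,t\log\frac1t .$$
The choices $p=L$ and $p'=L$, together with the trivial bound $K_p\ge1$, give $K_p\ge c\max(p,p')$. The choices $p=\infty$ and $p=1$ give the second claim, since $w\mapsto w\log(e+1/w)$ is increasing. ∎

## References

[BJR] G. Bouchitté, C. Jimenez, M. Rajesh, *A new $L^\infty$ estimate in optimal mass transport*, Proc. Amer. Math. Soc. 135 (2007).

[BM] S. Balakrishnan, T. Manole, *Stability bounds for smooth optimal transport maps and their statistical implications*, arXiv:2502.12326.

[CDK] F.-U. Caja-Lopez, M. G. Delgadino, J. Kitagawa, *Stability of optimal transport maps and second variation of the 2-Monge–Kantorovich distance*, arXiv:2605.24232.

[CDM] G. Carlier, A. Delalande, Q. Mérigot, *Quantitative stability of the pushforward operation by an optimal transport map*, Found. Comput. Math. (2024).

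[CLW] S. Chen, J. Liu, X.-J. Wang, *Global regularity for the Monge–Ampère equation with natural boundary condition*, Ann. of Math. 194 (2021).

[CT] T. C. Collins, F. Tong, *Boundary regularity of optimal transport maps on convex domains*, arXiv:2507.05395.

[CW] R. Coifman, G. Weiss, *Analyse harmonique non-commutative sur certains espaces homogènes*, Lecture Notes in Math. 242, Springer, 1971.

[F] W. Ford, *Quantitative stability, coercivity and uniqueness of optimal transport plans*, arXiv:2609.35574.

[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[GHO] M. Goldman, M. Huesmann, F. Otto, *Quantitative linearization results for the Monge–Ampère equation*, Comm. Pure Appl. Math. 74 (2021).

[GKT] M. Goldman, L. Koch, D. Trevisan, *Large-scale regularity theory for optimal $p$-transport maps and application to concentration in the matching problem*, arXiv:2611.25660.

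[GNO] A. Gloria, S. Neukamm, F. Otto, *A regularity theory for random elliptic operators*, Milan J. Math. 88 (2020).

[GS] J. Geng, Z. Shen, *The Neumann problem and Helmholtz decomposition in convex domains*, J. Funct. Anal. 259 (2010).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[L] G. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.

[LM] C. Letrouit, T. Manole, *Sharp stability of Brenier potentials and its link to Poincaré inequalities*, arXiv:2610.37659.

[M] Q. Mérigot, *Sharp stability of Brenier maps via quantitative regularity of potentials*, preprint, 2026.

[MBNW] T. Manole, S. Balakrishnan, J. Niles-Weed, L. Wasserman, *Plugin estimation of smooth optimal transport maps*, Ann. Statist. 52 (2024).

[O] OpenAI, *Sharp one-third stability of Brenier maps*, preprint, 2026.
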